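\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand\g{\mathfrak g}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fk{\mathfrak k}
\newcommand\fs{\mathfrak s}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\e{\epsilon}
\newcommand\cV{\mathcal V}
\newcommand\cS{\mathcal S}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\VV{\mathbb V}
\newcommand\vac{\mathbf 1}
\newcommand\wh{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\begin{document}
\title{Complete reducibility of minimal $W$-algebras at conformal levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
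For every simple Lie algebra $\g$ and every conformal level $k$, we decide whether the simple minimal $W$-algebra $W_k(\g,\theta)$ is completely reducible over its affine subalgebra. It is so exactly when the affine subalgebra is simple. Both properties fail precisely for $\g=so(n)$, $k=-\frac23(n-2)$, $n\ge12$, $n\ne14$. In these cases the branching is governed by tilting modules for $\wh{sl}(2)$ at negative level, and we determine all composition multiplicities when $k$ is admissible.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\g$ be a simple Lie algebra with highest root $\theta$, and let $W_k(\g,\theta)$ be its simple minimal $W$-algebra at a non-critical level $k$ \cite{KW}. The currents attached to the centralizer $\g^\natural$ of the $sl(2)$-triple of $\theta$ generate an affine subalgebra $\cV_k(\g^\natural)$. The level is \emph{conformal} if the Sugawara vector of this subalgebra is the conformal vector of $W_k(\g,\theta)$. Adamovi\'c, Kac, M\"oseneder Frajria, Papi and Per\v se classified the conformal levels in \cite{A1}. Either the two algebras coincide, or $k$ is one of $-\frac12(h^\vee-1)$ and $-\frac23h^\vee$.

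In \cite{A2} the same authors proved, for most conformal levels, that $\cV_k(\g^\natural)$ is simple and acts semisimply. For Lie algebras they left open
$$sl(6),\ k=-4;\qquad so(11),\ k=-4;\qquad so(n),\ k=-\tfrac23(n-2)\quad(n=7,\ n\ge9).$$
The first case was recently settled by Adamovi\'c, M\"oseneder Frajria and Papi \cite[Theorem F]{AMP2}, continuing their work \cite{AMP1} on hook-type algebras of type $A$. We treat the others and obtain the following classification.

\begin{theorem}\label{main}
Let $\g$ be a simple Lie algebra and $k$ a conformal level. The following are equivalent:
\begin{enumerate}
\item $W_k(\g,\theta)$ is a completely reducible $\cV_k(\g^\natural)$-module;
\item $\cV_k(\g^\natural)$ is simple;
\item $(\g,k)$ is not of the form $(so(n),-\frac23(n-2))$ with $n\ge12$, $n\ne14$.
\end{enumerate}
\end{theorem}

For $\g=so(n)$ we have $\g^\natural=\fa\oplus\fb$, where $\fa=sl(2)$ and $\fb=so(n-4)$. Write $L(c)\otimes L(\nu)$ for the irreducible $\wh\fa\oplus\wh\fb$-module whose top has highest weight $c\in\Z_{\ge0}$ for $\fa$ and $\nu$ for $\fb$. The highest weight of the vector representation of $\fb$ is $\e_1$.

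\begin{theorem}\label{ss} The following decompositions hold.
\begin{enumerate}
\item $W_{-4}(so(11),\theta)\cong\big(L(0)\otimes L(0)\big)\oplus\big(L(1)\otimes L(\e_1)\big)$.
\item If $n\in\{7,9,10,14\}$ and $k=-\frac23(n-2)$, then
$$W_k(so(n),\theta)\cong\bigoplus_{j\ge0}L(j)\otimes L(j\e_1).$$
\item $W_{-6}(so(11),\theta)$ is a direct sum of infinitely many modules of the form $L(c)\otimes L(a\e_1+b\e_2)$.
\end{enumerate}
\end{theorem}

It was expected that \cite[Theorem 1.2]{A2} lists all extensions of $\cV_k(\g^\natural)$ by one simple module. Part (1) gives a further one.

For $n>8$ write $(n-8)/6=p/p'$ in lowest terms. Then $p=1$ exactly when $n\in\{9,10,11,14\}$. At $k=-\frac23(n-2)$ the level of $\fa$ is $-2-p/p'$. Let $T(j)$ be the indecomposable tilting $\wh\fa$-module of highest weight $j$ at this level (see Section \ref{KL}).

\begin{theorem}\label{nss}
Let $n\ge12$, $n\ne14$ and $k=-\frac23(n-2)$. Put $W=W_k(so(n),\theta)$ and $\cN_\nu=\Hom_{\wh\fb}(P(\nu),W)$, where $P(\nu)$ is the projective cover of $L(\nu)$.
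\begin{enumerate}
\item The affine subalgebra generated by $\fb$ has an ideal $J\cong L((2p-2)\e_1)$, whose lowest conformal weight is $(p-1)(p'+3)$.
\item As an $\wh\fa$-module, $W\cong\bigoplus_\nu\cN_\nu\otimes L(\nu)$, and $\cN_{j\e_1}\cong T(j)$ for all $j\ge0$.
\item If $3\nmid n-2$, that is, if $k$ is admissible, then all other $\cN_\nu$ vanish. Thus
$$W\cong\bigoplus_{j\ge0}T(j)\otimes L(j\e_1)$$
as an $\wh\fa$-module, and $[W:L(c)\otimes L(j\e_1)]=[T(j):L(c)]$ accounts for all composition factors. Moreover $J$ is the only non-trivial ideal of the subalgebra in \textup{(1)}.
\end{enumerate}
\end{theorem}

The method of \cite{A2} requires certain Casimir eigenvalues to be non-integral. For $so(n)$ at $k=-\frac23h^\vee$ this fails for every $n$. We instead filter $W$ by the number of fields of weight $\frac32$. Generators of the graded pieces give symmetric polynomial solutions of the Knizhnik--Zamolodchikov (KZ) equations, and these are controlled by their local exponents.

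The closest precedents are the following. Non-semisimple branching and non-simple affine subalgebras were found for the Weyl vertex algebra in \cite{A3,A4}. The KZ equations are used in \cite{AMP2} to compute a four-point coefficient, and we borrow from that paper the comparison of $\lambda$-brackets in Section \ref{eleven}. The shape of Theorem \ref{nss} is modelled on M.~Zhu's description of chiral differential operators on a group \cite{Z}. Section \ref{eleven} also uses a ghost-free form of gauging at level $-2h^\vee$ (cf.\ \cite{B}) and the arc space invariant theory of Linshaw and Song \cite{LS}.

Theorem \ref{main} is complete, but two finer questions remain open; see Remark \ref{open}. We do not treat Lie superalgebras.

\section{Preliminaries}

\subsection{Affine modules}\label{aff}
Let $\fk$ be a semisimple Lie algebra. All $\wh\fk$-modules have a fixed non-critical level, and are unions of finite-dimensional $\fk[t]$-modules on which $t\fk[t]$ acts nilpotently. The \emph{shifted level} of a simple ideal is its level plus its dual Coxeter number. Put
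$$x_m=x\otimes t^m,\qquad \wh\fk_-=t^{-1}\fk[t^{-1}],\qquad Q(M)=M/\wh\fk_-M.$$
We write $V_\mu$ for the finite-dimensional irreducible module, $\VV(\mu)$ for its Weyl module, and $h_\mu$ for the Sugawara weight of the top of $\VV(\mu)$. The Sugawara operator $L_0$ acts by $h_\mu$ on any constituent $V_\mu$ of $Q(M)$.

A bilinear form is \emph{invariant} if $(x_mu,v)=-(u,x_{-m}v)$. Simple minimal $W$-algebras and Weyl vertex algebras carry non-degenerate invariant forms (cf.\ \cite{KMP}). An invariant form on a highest weight module vanishes on the maximal proper submodule. Hence a highest weight module with a non-degenerate invariant form is irreducible.

Call a level \emph{generic} if all Weyl modules are irreducible. Every module is then a direct sum of Weyl modules. By the Jantzen sum formula (cf.\ \cite{GK}), the shifted levels $\pm1/m$, $m\in\Z_{>0}$, are generic for $sl(2)$, and the shifted level $-\frac12$ is generic for $sp(4)$. In the latter case a positive root $\alpha$ contributes the Weyl characters of $\lambda-r\alpha$ with $0<r<\langle\lambda+\rho,\alpha^\vee\rangle$, and these cancel under $s_\alpha$.

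\subsection{The orthogonal case}
Let $\g=so(n)$, $N=n-4$, $U=\C^N$ and $E=\C^2\otimes U$. We use the form $\frac12\operatorname{tr}_U$ on $\fb$. The universal algebra $W^k(\g,\theta)$ is freely generated by the currents of $\fa\oplus\fb$, the conformal vector, and even primary fields $G^u$ ($u\in E$) of weight $\frac32$. The levels are $k_\fa=k+N/2$ and $k_\fb=k+2$. The brackets $[{G^u}_\lambda G^v]$ are given in \cite[(3.8)]{A2}.

The Casimir tensors have the following eigenvalues:
\begin{equation}\label{cas}
\begin{aligned}
\Omega^\fa&=\tfrac12,\ -\tfrac32&&\text{on } S^2\C^2,\ \textstyle\bigwedge^2\C^2,\\
\Omega^\fb&=1,\ -1,\ 1-N&&\text{on } S_0^2U,\ \textstyle\bigwedge^2U,\ \C.
\end{aligned}
\end{equation}
If $k=-\frac23(n-2)$, put $\kappa=(N-4)/3$. The shifted levels of $\fa$ and $\fb$ are then $-\kappa/2$ and $\kappa$. The Sugawara weights of $L(c)$ and $L(j\e_1)$ are
\begin{equation}\label{wts}
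h^\fa_c=-\frac{c(c+2)}{2\kappa},\qquad h_j=\frac{j(j+N-2)}{2\kappa},\qquad\text{so}\quad h_j^\fa+h_j=\frac{3j}2.
\end{equation}

\subsection{The Kazhdan--Lusztig category of $\wh{sl}(2)$}\label{KL}
Let $\kappa/2=p/p'>0$, and let $\mathcal C$ be the category of finite length $\wh\fa$-modules of shifted level $-\kappa/2$. By \cite{KL}, it is a rigid braided tensor category with unit $\VV(0)=L(0)$. It is equivalent to the category of finite-dimensional modules over Lusztig's quantum group $U_\zeta(sl(2))$, where $\zeta^2$ has order $p$, and Weyl modules correspond to Weyl modules. Let $\nabla(j)$ be the contragredient of $\VV(j)$, and let $X=\VV(1)$. We use the following standard consequences (see \cite{KL,AT}).

(K1) Fix distinct points $z_1,\dots,z_j$. Morphisms $M_1\boxtimes\dots\boxtimes M_j\to Z$ are the conformal blocks $M_1\otimes\dots\otimes M_j\to\overline Z$, where $\overline Z$ is the graded completion. This identification is flat for the Sugawara connection, and the braiding is the monodromy. If all $M_i=X$, a block is a linear map $\Phi:(\C^2)^{\otimes j}\to\overline Z$ with $x_m\Phi(v)=\sum_iz_i^m\Phi(x^{(i)}v)$ for $m\ge0$.

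(K2) $\nabla(j)$ is the quantum symmetric power of $X$. That is, it is the largest quotient of $X^{\boxtimes j}$ on which all elementary braidings act by $e^{-\pi i/\kappa}$, their eigenvalue on the highest weight vector.

(K3) If $j\le p-2$ or $p\mid j+1$, then $\nabla(j)=L(j)=T(j)$. The modules $L(0),\dots,L(p-2)$ lie in distinct blocks. For $j\ge p-1$ put $j^-=j-2s$, where $s\in\{0,\dots,p-1\}$ is the residue of $j+1$ modulo $p$. If $s>0$, then $\nabla(j)$ has length two, with socle $L(j)$ and head $L(j^-)$.

(K4) The map $j\mapsto j^-$ is a bijection from $\Z_{\ge p-1}$ to $\Z_{\ge0}$. For $j\ge p-1$, the module $T(j)$ is self-dual, and it is both the projective cover and the injective hull of $L(j^-)$. It contains $L(j)$ once as a composition factor, and $\Hom(T(j),\nabla(j))$ is spanned by a surjection.

\section{A filtration and the KZ equations}\label{filt}

Let $A$ be a vertex algebra with a conformally embedded affine subalgebra $\cV$ of semisimple type $\fk$. Assume that $A$ is generated by $\cV$ and even fields $G^u$ of weight $\Delta>0$, indexed by a finite-dimensional $\fk$-module $E$, such that
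$$[x_\lambda G^u]=G^{xu},\qquad[{G^u}_\lambda G^v]\in\cV[\lambda].$$
This applies to $W_k(so(n),\theta)$ at a conformal level, and to the Weyl vertex algebras used below.

Let $F_j$ be the $\wh\fk$-submodule generated by all $G^{u_1}_{(m_1)}\cdots G^{u_i}_{(m_i)}\vac$ with $i\le j$ and $i\equiv j\bmod2$. Put $R_j=F_j/F_{j-2}$. The modes of the $G^u$ map $R_j$ to $R_{j+1}$, and they commute on $\bigoplus_jR_j$. Therefore
$$\Gamma(u_1\otimes\dots\otimes u_j;z)=G^{u_1}(z_1)\cdots G^{u_j}(z_j)\vac\in R_j[[z_1,\dots,z_j]]$$
is symmetric under simultaneous permutations of the $u_i$ and the $z_i$. For $m\ge0$ we have $x_m\Gamma(u;z)=\sum_iz_i^m\Gamma(x^{(i)}u;z)$. Hence the coefficients of $\Gamma$ generate $R_j$ under $\wh\fk_-$.

Let $\Omega$ be the sum of the Casimir tensors of the simple ideals of $\fk$, each divided by its shifted level.

\begin{lemma}\label{KZ}
Let $j\ge1$ and let $\xi:Q(R_j)\to V_\mu$ be a non-zero $\fk$-map.
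\begin{enumerate}
\item $h_\mu\ge j\Delta$, and $V_\mu$ occurs in $E\otimes Q(R_{j-1})$.
\item $\psi=\xi\circ\Gamma$ is a non-zero symmetric polynomial with values in the space $\Hom_\fk(E^{\otimes j},V_\mu)$, and
\begin{equation}\label{eqKZ}
\partial_i\psi=\sum_{l\ne i}\frac{\Omega_{il}}{z_i-z_l}\,\psi.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
The coefficients of $\Gamma$ of degree $d$ have weight $j\Delta+d$. So $\psi$ is a non-zero polynomial of degree $h_\mu-j\Delta$. If a $\fk$-submodule $Q'$ of $R_{j-1}$ lifts $Q(R_{j-1})$, then the vectors $G^u_{(m)}Q'$ generate $R_j$ under $\wh\fk_-$. This proves (1).

By symmetry it suffices to prove \eqref{eqKZ} for $i=1$. Since the embedding is conformal, $\partial G^u(z_1)$ is the sum of the fields $:x^\alpha(z_1)G^{x_\alpha u}(z_1):$ over dual bases, divided by the shifted levels. The negative modes of $x^\alpha$ are killed by $\xi$. Moving the other modes to the vacuum gives the right side of \eqref{eqKZ}.
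\end{proof}

\begin{proof}[Proof of Theorem \ref{ss}(1)]
For $so(11)$ and $k=-4$ the shifted levels are $\frac32$ and $3$. By \eqref{cas}, the only eigenvalue of $\Omega$ in $\Z_{\ge0}$ is $0$, and it occurs on $S^2\C^2\otimes\bigwedge^2U$. So for $j=2$ a polynomial solution of \eqref{eqKZ} is constant and antisymmetric. Lemma \ref{KZ} gives $R_2=0$, and hence $R_j=0$ for all $j\ge2$. The subspaces of integral and half-integral weight are therefore the highest weight modules $F_0$ and $F_1$. The invariant form is non-degenerate on both, so they are irreducible.
\end{proof}

From now on $\g=so(n)$, $k=-\frac23(n-2)$ and $W=W_k(\g,\theta)$.

\section{Admissible levels and the Weyl vertex algebra}

Let $\cS$ be the Weyl vertex algebra of the symplectic space $E=\C^2\otimes U$. It contains $\wh\fa\oplus\wh\fb$ conformally, at levels $-N/2$ and $-2$ \cite{A3}. The shifted levels are three times those in $W$. We write $L'$ for irreducible modules at these levels.

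\begin{proposition}\label{transfer}
Assume that $3\nmid n-2$. Then for all $c$ and $\nu$,
$$[W:L(c)\otimes L(\nu)]=[\cS:L'(c)\otimes L'(\nu)].$$
If $N\ge5$, this number vanishes unless $\nu\in\Z_{\ge0}\e_1$.
\end{proposition}
\begin{proof}
The level $k=-h^\vee+h^\vee/3$ is boundary admissible. By \cite{KW2},
$$\ch V_k(\g)=\ch V^k(\g)\prod_{m\ge1}\prod_\alpha(1-q^{3m}e^\alpha),$$
where $\alpha$ runs over the weights of $\g$ with multiplicity. Minimal reduction is exact and sends $V_k(\g)$ to $W$ \cite{Ar}. It multiplies $e^\alpha$ by $q^{-(\alpha|\theta)/2}$.

Let $D(q)=\prod_{m\ge1}\prod_\alpha(1-q^me^\alpha)$, the product now being over the weights of $\g^\natural$. Since $\g=\g^\natural\oplus sl(2)\oplus(\C^2\otimes E)$, we get
$$\ch W=\ch W^k\cdot D(q^3)\prod_{m\ge2}(1-q^m)\prod_{m\ge1,\,\pm}\ \prod_{\beta}(1-q^{3m\pm1/2}e^\beta),$$
where $\beta$ runs over the weights of $E$. Inserting the free generators of $W^k$ gives
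\begin{equation}\label{char}
D(q)\ch W(q)=D(q^3)\ch\cS(q^3).
\end{equation}

The same identity holds with $L(c)\otimes L(\nu)$ and $L'(c)\otimes L'(\nu)$ in place of $W$ and $\cS$. Indeed, since $3\nmid N-4$, the map $\alpha+m\delta\mapsto\alpha+3m\delta$ identifies the integral root system of the second highest weight with that of the first. It preserves positivity and the values of the $\rho$-shifted highest weight on coroots. By \cite{KT}, at any non-critical level these data determine the expansion of an irreducible character in Verma characters. Finally, all Sugawara weights are multiplied by $3$. The first assertion follows by linear independence of irreducible characters.

In an orthonormal basis of $U$, the $\fb$-currents of $\cS$ are $J^{ab}=\beta_a\gamma_b-\beta_b\gamma_a$. They satisfy
$$:J^{12}J^{34}:-:J^{13}J^{24}:+:J^{14}J^{23}:\ =0,$$
because no contractions occur. On the top of a subquotient, the zero mode of this relation is a non-zero multiple of the difference of the two Casimir elements of $so(4)$. It acts on a highest weight vector by a non-zero multiple of $(\nu_1+1)\nu_2$. Hence $\nu_2=0$.
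\end{proof}

\begin{proof}[Proof of Theorem \ref{ss}(2) for $n=7$]
For $N=3$ it is proved in \cite{A3} that $\cS\cong\bigoplus_jL'(j)\otimes L'(j\e_1)$. So the composition factors of $W$ are the modules $L(j)\otimes L(j\e_1)$, each occurring once. The shifted level $\frac16$ of $\fa$ is generic, so $W$ is their direct sum.
\end{proof}

\section{The associated graded module}

In this section $N\ge5$, so that $\kappa>0$. Let $u_+\in U$ and $v_+\in\C^2$ be highest weight vectors, and put $G=G^{v_+\otimes u_+}$.

\begin{lemma}\label{nonzero}
For all $j\ge0$, the image of $(G_{(-1)})^j\vac$ in $R_j$ is non-zero.
\end{lemma}
\begin{proof}
Let $e,h,f$ be the standard basis of $\fa$, and let $H\in\fb$ satisfy $\e_i(H)=\delta_{i1}$. The operator $L_0-\frac12h_0-H_0$ has non-negative eigenvalues on $W^k$. Its kernel $\widetilde\cP$ is the polynomial algebra, applied to $\vac$, in the commuting operators
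$$g=G_{(-1)},\qquad \mathsf e=e_{-1},\qquad y_1,\dots,y_{N-2}.$$
Here the $y_a$ are the $(-1)$-modes of an orthonormal basis of $\{x\in\fb:[H,x]=x\}\cong\C^{N-2}$. Let $\cP$ be the image of $\widetilde\cP$ in $W$, and put $\sigma=\sum_ay_a^2$.

We first show that $\sigma$ is injective on $\cP$. The modes $x_{-r}$ with $[H,x]=rx$ define, after a shift of $H_0$ by the level, an action of $so(N)$ on $\widetilde\cP$. Filter $\widetilde\cP$ by the degree $s$ in $g$. The quotients are sums of scalar generalized Verma modules of highest weight $(k_\fb-s)\e_1$. These are irreducible, because $k_\fb<-(N-4)/2$ \cite{EHW}. So every composition factor of $\cP$ is free over $\C[y]$, which proves the claim.

Put $G'=G^{fv_+\otimes u_+}$. By \cite[(3.8)]{A2}, $G'_{(0)}G=\eta\,\sigma\vac$ with $\eta\ne0$: only the sum over $\g_{1/2}$ contributes, and it gives the same non-zero multiple of each $y_a^2$. Put $K=k_\fa<-2$. The operator $f_1$ commutes with the $y_a$, and
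\begin{equation}\label{f1}
f_1\,\mathsf e^ig^s=i(K-s-i+1)\,\mathsf e^{i-1}g^s+\eta\tbinom s2\sigma\,\mathsf e^ig^{s-2}.
\end{equation}
So $f_1\mathsf e$ is triangular with non-zero diagonal. It is therefore invertible on $\widetilde\cP$ and on $\cP$.

By \eqref{f1}, there is a unique homogeneous $w_j\in\C[g,\mathsf e\sigma]$ with leading term $g^j$ and $f_1w_j=0$. It begins
$$w_j=g^j-\frac{\eta\binom j2}{K-j+2}\,\mathsf e\sigma g^{j-2}+\cdots.$$
Since $(\operatorname{ad}f_1)^2g=0$, the vector $f_1gw_j\in\sigma\C[g,\mathsf e\sigma]$ is killed by $f_1$. It is thus a multiple of $\sigma w_{j-1}$. Comparing coefficients of $\sigma g^{j-1}$, we find
$$f_1gw_j=\frac{\eta j}{2}\cdot\frac{2K+3-j}{K+2-j}\,\sigma w_{j-1}\qquad(j\ge1).$$
The constant is non-zero. By induction and the injectivity of $\sigma$, every $w_j$ is non-zero in $W$.

Suppose that $g^j\vac\in F_{j-2}$. Then it is a combination of monomials of $g$-degree at most $j-2$ and $\fa$-weight $j$, and each of these contains $\mathsf e$. So $w_j=\mathsf ew$ with $w\in\cP$. Now $f_1\mathsf ew=0$ gives $w=0$, a contradiction.
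\end{proof}

\begin{lemma}\label{pure}
If $N\ge6$ and $N\ne7$, then every $\fb$-constituent of $Q(R_j)$ has highest weight $j\e_1$.
\end{lemma}
\begin{proof}
Let $\psi$ be as in Lemma \ref{KZ}, with $\mu=(c,\nu)$. It takes values in $H^\fa\otimes H^\fb$, where
$$H^\fa=\Hom_\fa((\C^2)^{\otimes j},V_c),\qquad H^\fb=\Hom_\fb(U^{\otimes j},V_\nu).$$
The connection \eqref{eqKZ} is the tensor product of the KZ connections on these two spaces. Contracting $\psi$ with the flat sections of the dual of $H^\fa$ gives a non-zero monodromy invariant space $B$ of flat sections of $H^\fb$.

We claim that near a generic point of a diagonal $z_i=z_l$, every element of $B$ is $t^{1/\kappa}$ times a holomorphic function of $t=z_i-z_l$. Fix $z_i+z_l$ and the other variables. Each connection becomes an ordinary differential equation in $t$ with a simple pole at $0$. It is invariant under $t\mapsto-t$ combined with the flip $\tau$ of the factors $i$ and $l$. By \eqref{cas}, the residues $A^\fa$ and $A^\fb$ are semisimple, with the following eigenvalues and signs of $\tau$:
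$$A^\fa:\ (-\tfrac1\kappa,+),\ (\tfrac3\kappa,-);\qquad A^\fb:\ (\tfrac1\kappa,+),\ (-\tfrac1\kappa,-),\ (-3-\tfrac3\kappa,+).$$

Each equation has a fundamental solution in Levelt form $P(t)t^At^M$. Here $P$ is holomorphic, $P(0)=1$, and $M$ raises the eigenvalues of $A$ by positive integers. The usual recursion for $P$ commutes with the symmetry, so we may assume $P(-t)=\tau P(t)\tau$. Write
$$\psi=(P^\fa\otimes P^\fb)\,t^{A^\fa+A^\fb}\,t^{M^\fa+M^\fb}v.$$
Since $\psi$ is holomorphic and symmetric, so is $t^{A^\fa+A^\fb}v$. Hence $v$ has components only where the total exponent $m$ lies in $\Z_{\ge0}$ and the total sign is $(-1)^m$.

Apart from the pairs with $A^\fb=1/\kappa$, the only pair with non-negative total exponent is $(3/\kappa,-1/\kappa)$. Its sign is $+$ and its exponent is $6/(N-4)$. This is an even integer only for $N=5,7$. So $v$ lies in the $1/\kappa$-eigenspace of $A^\fb$. This is the largest eigenvalue, so $M^\fb$ kills this eigenspace. The claim follows.

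Thus for $b\in B$, the function $b\prod_{i<l}(z_i-z_l)^{-1/\kappa}$ is single valued and holomorphic outside codimension two. By Hartogs' theorem it is entire. By the KZ equations it is homogeneous of degree $h_\nu-h_j$, so $h_\nu\ge h_j$. Among the constituents of $U^{\otimes j}$, only $\nu=j\e_1$ satisfies this inequality.
\end{proof}

\begin{theorem}\label{gr}
Let $N\ge5$, $N\ne7$. For every $j$ there is a surjection
$$\nabla(j)\otimes\VV(j\e_1)\to R_j$$
which is injective on $\nabla(j)\otimes V_{j\e_1}$.
\end{theorem}
\begin{proof}
Suppose first that all $\fb$-constituents of $Q(R_j)$ have highest weight $j\e_1$. Then $R_j/\wh\fb_-R_j=Z\otimes V_{j\e_1}$ for some $\wh\fa$-module $Z$. The generalized $h_j$-eigenspace of $L_0^\fb$ generates $R_j$ under $\wh\fb_-$. It is therefore the lowest such eigenspace, and is isomorphic to $Z\otimes V_{j\e_1}$. So $R_j$ is a quotient of $Z\otimes\VV(j\e_1)$.

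The graded pieces of $Z$ are finite dimensional. By \eqref{wts}, its composition factors $L(c)$ have $c\le j$. Hence $Z\in\mathcal C$.

Let $\overline\Gamma(v;z)\in\overline Z$ be the image of $\Gamma(v\otimes u_+^{\otimes j};z)$. Its coefficients generate $Z$. Repeat the proof of \eqref{eqKZ} for the $\fb$-part of $\partial G$, using $\Omega^\fb=1$ on $u_+\otimes u_+$. It shows that
$$\prod_{i<l}(z_i-z_l)^{-1/\kappa}\ \overline\Gamma(\,\cdot\,;z)$$
is a flat family of conformal blocks for $\wh\fa$. By (K1) it defines a surjection $X^{\boxtimes j}\to Z$. Since $\overline\Gamma$ is symmetric and single valued, each elementary braiding acts on this surjection by $e^{-\pi i/\kappa}$. So $Z$ is a quotient of $\nabla(j)$ by (K2). By Lemma \ref{nonzero} the socle $L(j)$ survives in $Z$. Hence $Z=\nabla(j)$.

In view of Lemma \ref{pure}, it remains to verify the initial assumption for $N=5$. Here $p=1$, and we use induction on $j$. Let $(c,\nu)$ occur in $Q(R_j)$. By Lemma \ref{KZ}(1) and the induction hypothesis, $c\in\{j,j-2\}$ and
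$$\nu\in\{j\e_1,\ (j-1)\e_1+\e_2,\ (j-2)\e_1\}.$$
Proposition \ref{transfer} excludes the second weight. The third would give conformal weight at most $\frac32(j-2)$ by \eqref{wts}, contradicting Lemma \ref{KZ}(1).
\end{proof}

\section{Explicit decompositions}

Let $N\ge5$, $N\ne7$. Denote by $W[h]$ the generalized $h$-eigenspace of $L_0^\fb$. By Theorem \ref{gr}, only the $R_j$ with $h_j\le h$ contribute to $W[h]$. So $W[h]$ is a self-dual object of $\mathcal C$. For $j\ge p-1$ define the $\wh\fb$-module
$$S_j=\{\varphi\in\Hom_{\wh\fa}(L(j^-),W):\varphi\text{ extends to }T(j)\}.$$

\begin{proposition}\label{Sj}
$S_j\cong L(j\e_1)$ for all $j\ge p-1$.
\end{proposition}
\begin{proof}
Let $\mathcal M=\Hom_{\wh\fa}(T(j),W)$, and let $\mathcal M^0$ be the submodule of non-injective maps. Then $S_j=\mathcal M/\mathcal M^0$.

The module $L(j^-)$ occurs only in $R_{j^-}$ and $R_j$, so every map in $\mathcal M$ lands in $F_j$. The maps landing in $F_{j-2}$ belong to $\mathcal M^0$, since $L(j)$ does not occur in $F_{j-2}$. So $S_j$ is a quotient of $\Hom(T(j),R_j)$. By Theorem \ref{gr} and (K4), it is a quotient of $\VV(j\e_1)$.

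For $\varphi,\varphi'\in\mathcal M$, let $(\varphi')^*:W\to T(j)$ be the adjoint map. Let $\langle\varphi,\varphi'\rangle\in\C$ be the class of $(\varphi')^*\varphi$ modulo the radical of the local algebra $\operatorname{End}T(j)$. This is an invariant form. Its radical is $\mathcal M^0$, because every embedding of the injective module $T(j)$ splits. Hence $S_j$ is irreducible or zero.

The lowest generalized eigenspace of $L_0^\fa$ in $W[h_j]$ is the top $V_j\otimes V_{j\e_1}$ of $R_j$. The form of $W$ is non-degenerate on it. By projectivity, it is spanned by images of the top of $T(j)$. So some $(\varphi')^*\varphi$ is non-zero on the top of $T(j)$, and is therefore invertible. Thus $S_j\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ss}(2) for $n=9,10,14$]
Here $p=1$. So $\mathcal C$ is semisimple and $S_j=\Hom_{\wh\fa}(L(j),W)$ for all $j\ge0$. Apply Proposition \ref{Sj}.
\end{proof}

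Now let $p\ge2$. Write $F_0=L(0)\otimes\cV_\fb$, where $\cV_\fb$ is the subalgebra generated by $\fb$. Since $(2p-2)^-=0$, we may regard $J=S_{2p-2}$ as a subspace of the commutant of $\wh\fa$ in $W$.

\begin{lemma}\label{J}
$J$ is an ideal of $\cV_\fb$. It annihilates $\Hom_{\wh\fa}(L(j^-),W)/S_j$ for every $j\ge p-1$.
\end{lemma}
\begin{proof}
Put $T=T(2p-2)$. A map $T\to R_{2p-2}$ factors through a sum of copies of $\nabla(2p-2)$, so it kills the socle $L(0)$. Moreover $L(0)$ does not occur in $R_i$ for $0<i<2p-2$. So every map $T\to W$ sends the socle into $F_0$. Thus $J$ is a $\wh\fb$-submodule of $\cV_\fb$, that is, an ideal.

Let $u\in J$ be homogeneous, and choose $\iota:T\to W$ with $\iota(\vac)=u$. Let $\varphi:L(j^-)\to W[h']$ be a homomorphism. For each $h$, the projection to $W[h]$ of
$$a\otimes w\mapsto Y(\iota(a),1)\varphi(w)$$
is a conformal block for $\wh\fa$. By (K1) it defines a morphism $T\boxtimes L(j^-)\to W[h]$. As $h$ varies, the restrictions of these morphisms to $L(0)\boxtimes L(j^-)=L(j^-)$ are the maps $u_{(m)}\varphi$. By rigidity, $T\boxtimes L(j^-)$ is injective. So $u_{(m)}\varphi$ extends to the injective hull $T(j)$, and lies in $S_j$.
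\end{proof}

\begin{proof}[Proof of Theorem \ref{nss}]
Part (1) follows from Proposition \ref{Sj} and Lemma \ref{J}. The conformal weight is $h_{2p-2}=(p-1)(p'+3)$, since $\kappa=2p/p'$.

As $\kappa>0$, the eigenvalues of $L_0^\fb$ are bounded below uniformly on all $\wh\fb$-modules. Hence the projective covers $P(\nu)$ exist (cf.\ \cite{RW}). The exact functor $M\mapsto M[h]$ is represented by $\bigoplus_\nu P(\nu)\otimes L(\nu)[h]^*$. This gives the isomorphism of $\wh\fa$-modules in (2), and shows that $\cN_\nu\in\mathcal C$. We now compute $\cN_{i\e_1}$.

Let $i\ge p-1$. In a simple vertex algebra, $Y(u,z)w\ne0$ whenever $u,w\ne0$. So $J$ acts non-trivially on $S_i\cong L(i\e_1)$. By Lemma \ref{J}, $L(i\e_1)$ is not a subquotient of any $\Hom_{\wh\fa}(L(j^-),W)/S_j$. Hence
$$\Hom_{\wh\fa}(L(j^-),\cN_{i\e_1})=\Hom_{\wh\fb}(P(i\e_1),S_j).$$
This space has dimension $\delta_{ij}$. By projectivity of $P(i\e_1)$, its elements extend to maps $T(j)\to\cN_{i\e_1}$. So $\cN_{i\e_1}$ has socle $L(i^-)$ and contains its injective hull. Therefore $\cN_{i\e_1}=T(i)$.

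Let $i\le p-2$. Only $R_0,\dots,R_i$ contribute to $W[h_i]$. By (K3) they lie in distinct blocks. So they may be viewed as mutually orthogonal highest weight submodules of $W$, and the form is non-degenerate on each $R_j[h_i]$. It vanishes on the maximal proper submodule of $R_j$, so this submodule does not meet $W[h_i]$. Thus $L(i\e_1)$ occurs only in the head $L(i)\otimes L(i\e_1)$ of $R_i$. Hence $\cN_{i\e_1}=L(i)=T(i)$, and (2) is proved.

The vanishing in (3) is Proposition \ref{transfer}. Finally, $\Hom_{\wh\fb}(P(i\e_1),F_0)$ is an $L(0)$-isotypic submodule of $T(i)$. It has length at most one, and it vanishes unless $i\in\{0,2p-2\}$. So $\cV_\fb$ has length two.
\end{proof}

\section{The algebra $W_{-6}(so(11),\theta)$}\label{eleven}

Here $N=7$, $k_\fa=-\frac52$ and $k_\fb=-4$, and the proof of Lemma \ref{pure} breaks down. We realize $W$ as a subquotient of a completely reducible $\wh\fb$-module.

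Let $\fs=sp(4)$, and let $\cS'$ be the Weyl vertex algebra of $\C^4\otimes U$, with generating fields $\beta$. It contains $\wh\fs\oplus\wh\fb$ conformally, at levels $-\frac72$ and $-4$ \cite{LS}. The shifted level $-\frac12$ of $\fs$ is generic. So
$$\cS'=\bigoplus_\lambda\VV(\lambda)\otimes M_\lambda,$$
where $\lambda$ runs over the partitions with at most two parts. Each $\wh\fb$-module $M_\lambda$ has a non-degenerate invariant form.

\begin{proposition}\label{howe}
Each non-zero $M_\lambda$ is isomorphic to $L(\lambda_1\e_1+\lambda_2\e_2)$.
\end{proposition}
\begin{proof}
We use the filtration of Section \ref{filt} for $\cS'$. We first show that $\VV(\lambda)\otimes M_\lambda\subset F_j$, where $j=|\lambda|$.

Let $\mathcal O$ be the commutative vertex algebra of functions on the arc space of $(\C^4)^j$, with generators $y_1,\dots,y_j$. By \cite[Theorem 1.1]{LS}, the $\fs[t]$-invariant functions on the arc space of any sum of copies of $\C^4$ are generated by the derivatives of the symplectic pairings. These pairings lift to invariants in $\cS'\otimes\mathcal O$: the $\fb$-currents, the pairings of $\beta$ with $y_s$, and those of $y_s$ with $y_{s'}$. By induction on the degree, they strongly generate $(\cS'\otimes\mathcal O)^{\fs[t]}$.

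An $\wh\fs$-singular copy of $V_\lambda$ in $\cS'$, contracted with $y_1\otimes\dots\otimes y_j$, gives such an invariant. It is multilinear in the $y_s$, so each of its monomials contains at most $j$ pairings of $\beta$ with some $y_s$. Taking coefficients of the $y_s$ shows that this copy of $V_\lambda$ lies in $F_j$. Since $F_j$ involves only partitions of size at most $j$, we obtain
$$R_j\cong\bigoplus_{|\lambda|=j}\VV(\lambda)\otimes M_\lambda.$$

Next we prove by induction on $j$ that every constituent $(\lambda,\nu)$ of $Q(R_j)$ has $\nu=\lambda$. By Lemma \ref{KZ}(1), there is a partition $\mu$ of $j-1$ such that $\lambda$ is $\mu$ with a box added, and $\nu$ is $\mu$ with a box added or removed. The Sugawara weight of $(\lambda,\lambda)$ is $j/2$. Removing a box from $\mu$ gives a smaller weight, which is impossible. So $|\nu|=j$.

Then $\psi$ takes values in the product $S^\lambda\otimes S^\nu$ of Specht modules. On the two factors, $\Omega_{il}$ acts as $-(i\,l)$ and $+(i\,l)$ respectively. For any $\vartheta\in\C$, the KZ system on $S^\nu$ with residues $\vartheta\,(i\,l)$ has monodromy in the Hecke algebra with eigenvalues $e^{\pi i\vartheta}$ and $-e^{-\pi i\vartheta}$. Its character is the Hecke deformation of that of $S^\nu$. At $\vartheta=\pm1$ the monodromy representation is therefore $S^\nu\otimes\operatorname{sgn}$ (cf.\ \cite{FV}). So a non-zero symmetric single valued solution exists only if $\lambda=\nu$.

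It follows that $R_j$ is generated in weight $j/2$, by a quotient of $S^j(\C^4\otimes U)$. By the Cauchy formula, $(\lambda,\lambda)$ occurs there once. So $M_\lambda$ is a highest weight module with a non-degenerate invariant form, and is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ss}(3)]
Let $\mathcal L=V_{-5/2}(sp(6))$, and write $sp(6)=\fs\oplus\fa\oplus(\C^4\otimes\C^2)$. The shifted levels of $\fs$ and $\fa$ are $\frac12$ and $-\frac12$. The Sugawara weight of $\C^4\otimes\C^2$ is $\frac52-\frac32=1$, so this embedding is conformal by the criterion of \cite{AP}.

On $A=\cS'\otimes\mathcal L$, the diagonal $\wh\fs$ acts at level $-6$. Let $C$ be its commutant. Then $C\cap\wh\fs_-A$ is a proper ideal of $C$; let $\overline C$ be the quotient.

The Sugawara vectors $\omega^\pm$ of $\fs$ in $\mathcal L$ and $\cS'$ have opposite normalizations. So $\omega^++\omega^-$ is a multiple of
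$$\sum_\alpha\big(J^{+}_\alpha+J^{-}_\alpha\big)_{-1}\big(J_\alpha^+-J_\alpha^-\big)\in\wh\fs_-A,$$
where $J^\pm_\alpha$ are the currents of an orthonormal basis of $\fs$. The diagonal Sugawara vector also lies in $\wh\fs_-A$. Hence the affine subalgebra $\cV'$ generated by $\fa\oplus\fb$ is conformally embedded in $\overline C$.

Contracting the fields $\beta$ with the currents $\C^4\otimes\C^2$ of $\mathcal L$ over $\C^4$ gives primary fields $G^u\in C$ of weight $\frac32$, for $u\in E$. Their pairing $G^u_{(2)}G^v$ is non-zero. The weight one space of $C$ is $\fa\oplus\fb$, so $G^u_{(1)}G^v\in\cV'$. Thus the vectors $G^u_{(0)}G^v$ are singular of weight $2$ modulo $\cV'$. The Sugawara weights of the constituents of $E\otimes E$ are $3,1,-4,7,5,0$. Hence $[{G^u}_\lambda G^v]\in\cV'[\lambda]$.

The universal affine algebra of $\fa\oplus\fb$ has no singular vectors of weight $1$ or $2$. So it coincides with $\cV'$ and with $\cV_k(\g^\natural)$ in weights at most $2$. For the same reason, the relations
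$$x_r(G^u_{(m)}G^v)=G^{xu}_{(m+r)}G^v\qquad(r>0)$$
determine the whole bracket from $G^u_{(2)}G^v$. The invariant pairing on $E$ is unique up to a scalar. After rescaling, the brackets in $\overline C$ and in $W$ therefore agree.

We obtain a homomorphism $W^{-6}(so(11),\theta)\to\overline C$, whose image surjects onto $W$. So $W$ is a subquotient of the $\wh\fb$-module $A$. By Proposition \ref{howe}, it is a direct sum of modules $L(a\e_1+b\e_2)$. Since the level of $\fa$ is generic, $W$ is completely reducible over $\wh\fa\oplus\wh\fb$. It has infinite length by Lemma \ref{nonzero}.
\end{proof}

\section{Proof of Theorem \ref{main}}

The subalgebra $\cV_k(\g^\natural)$ is a highest weight submodule of $W_k(\g,\theta)$, so (1) implies (2). By Theorem \ref{nss}(1), (2) implies (3).

Assume (3). If $W_k(\g,\theta)=\cV_k(\g^\natural)$ there is nothing to prove. Otherwise $(\g,k)$ appears in \cite[Proposition 4.2]{A2}, and complete reducibility holds by the following results.
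\begin{itemize}
\item For $(sl(4),-\frac83)$ and $(sl(6),-4)$, use \cite[Theorem F]{AMP2}.
\item For the other cases of type $A$, use \cite[Theorem 6.4]{A2}.
\item For symplectic and exceptional $\g$, and for $so(n)$ with $k=-\frac12(n-3)$ and $n\ne11$, use \cite[Theorems 6.8 and 6.9]{A2}.
\item The remaining pairs are $(so(11),-4)$ and $(so(n),-\frac23(n-2))$ with $n\in\{7,9,10,11,14\}$. They are covered by Theorem \ref{ss}.\qed
\end{itemize}

\begin{rem}\label{open}
We have not settled two points.
\begin{enumerate}
\item For $n\ge17$ with $n\equiv2\bmod3$, Theorem \ref{nss} determines $\cN_{j\e_1}$ for every $j$. We expect the other $\cN_\nu$ to vanish, but our proof of this uses the admissible character formula.
\item We have not computed the multiplicities in Theorem \ref{ss}(3). We expect that
$$W_{-6}(so(11),\theta)\cong\bigoplus_{a\ge b\ge0}L(a-b)\otimes L(a\e_1+b\e_2).$$
\end{enumerate}
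\end{rem}

\end{document}
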